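\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}

\title{Tight Trade-offs for Semialgebraic Range Searching\\ in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simplex range reporting on $n$ points in $\R^d$ can be solved with query time $O(Q+k)$ and roughly $(n/Q)^d$ space, where $k$ is the output size. Afshani and Cheng showed that curved ranges in the plane need more space than this when $Q$ is small. Their work left open where the simplex trade-off stops being attainable, and what replaces it.

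We locate this point in every dimension, for inputs with $O(\log n)$-bit integer coordinates. If $n^{(d-1)/(d+1)}\le Q\le n^{1-1/d}$, then $O(n^{d+\eps}/Q^d)$ space suffices for all semialgebraic ranges of constant complexity, whatever their degree and number of parameters. The threshold is sharp on a pointer machine. Below it, the optimal space is $n^{d+1}/Q^{(d^2+1)/(d-1)}$ for annuli and $n^{d(d+1)/2}/Q^{d(d+3)/2}$ for quadratic slabs, up to $n^\eps$ factors. We also prove a lower bound for counting with a single inequality: in the semigroup model, disk queries in the plane need $n^{3-o(1)}/Q^6$ space.
\end{abstract}

\section{Introduction}

We study how much more space curved ranges need than flat ones. Our main result is that, for points on a polynomial-size grid, curvature costs essentially nothing when the query time is at least $n^{(d-1)/(d+1)}$, and costs a polynomial factor when the query time is polynomially smaller.

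In range reporting, a set $P$ of $n$ points in $\R^d$ is stored in space $S$ so that the $k$ points in a query range can be listed in time $O(Q+k)$. A \emph{range of complexity $\beta$} is a set defined by a Boolean combination of sign conditions on at most $\beta$ real polynomials of degree at most $\beta$. Throughout, $d\ge2$ and $\beta$ are constants, $\eps>0$ is an arbitrarily small constant, and
\[
q_0=\frac{d-1}{d+1}.
\]

\subsection{A Short Survey}

\subsubsection{Flat Ranges}
For simplices, $SQ^d\approx n^d$ is attainable~\cite{Ma} and is optimal on a pointer machine up to lower-order factors~\cite{CR,Af}. Lower bounds in the semigroup model are known for simplices~\cite{Ch89} and for halfspaces~\cite{AMX}.

\subsubsection{Curved Ranges}
Polynomial partitioning~\cite{GK,Gu} gives linear space with $Q\approx n^{1-1/d}$~\cite{AMS,MP}. For ranges with $s$ parameters it gives logarithmic query time with $O(n^{s+\eps})$ space~\cite{AAEZ}. Interpolation yields $S\approx n^s/Q^{(s-1)d/(d-1)}$~\cite{AAEKS}. For $s>d$, this meets the simplex curve only at linear space.

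Afshani and Cheng~\cite{AC21} proved the planar lower bounds $n^{\Delta+1-o(1)}/Q^{\Delta(\Delta+3)/2}$ for polynomial slabs of degree $\Delta$ and $n^{3-o(1)}/Q^5$ for annuli. They later obtained the right exponent of $n$ for fast queries in all dimensions, and matched the two planar bounds on uniformly random points~\cite{AC22}.

\paragraph{Between the two extremes.}
In the plane, cutting curves into pseudo-segments~\cite{SZ,CZ} beats interpolation for off-line searching~\cite{AES} and for stabbing~\cite{CCZ}. That method needs the curves in advance and is specific to the plane. Our concern is on-line queries in arbitrary dimension.

\subsection{Our Results}

A \emph{polynomial slab of degree $\Delta$} is a set $\{p:0\le p_d-f(p_1,\dots,p_{d-1})\le w\}$ with $\deg f\le\Delta$. An \emph{annulus} is the region between two concentric spheres. A \emph{grid set} is a set of at most $n$ points of $\mathbb Z^d$ with coordinates bounded by $n^c$ in absolute value, for a fixed constant $c$. Queries may have arbitrary real coefficients.

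On grid sets, all ranges of constant complexity obey the simplex trade-off for $Q\ge n^{q_0}$ (Theorem~\ref{thm:upper}). We also extend the reporting bounds of~\cite{AC21} to every dimension (Theorem~\ref{thm:lower}). Together, these show that the threshold $n^{q_0}$ is sharp, and they determine the whole trade-off for annuli and quadratic slabs; see Table~\ref{tab}. For example, quadratic slabs in $\R^3$ with $Q=\sqrt n$ need space about $n^{3/2}$, whereas interpolation uses $n^{9/4}$.

The upper bounds require grid inputs, and we do not bound the preprocessing time. For degree at least $3$ and $Q<n^{q_0}$, a gap remains.

Finally, we address the counting problem raised in~\cite{AC21}. Agarwal~\cite{Ag} asked whether planar disk counting is possible with quadratic space and logarithmic time. Theorem~\ref{thm:count} rules this out in the semigroup model.

\begin{table}[h]
\centering\small
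\renewcommand{\arraystretch}{1.4}
\caption{Space for reporting on grid sets, omitting $n^{\eps}$ factors. Here $Q\le n^{1-1/d}$ and $s=\binom{\Delta+d-1}{d-1}$.}\label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Query time & Lower bound & Upper bound\\ \hline
Annuli; slabs of any degree & $Q\ge n^{q_0}$ & $(n/Q)^d$ & matching\\ \hline
Annuli & $Q\le n^{q_0}$ & $n^{d+1}/Q^{(d^2+1)/(d-1)}$ & matching\\ \hline
Slabs of degree $2$ & $Q\le n^{q_0}$ & $n^{d(d+1)/2}/Q^{d(d+3)/2}$ & matching\\ \hline
Slabs of degree $\Delta\ge3$ & $Q\le n^{q_0}$ & $n^s/Q^{s-1+s\Delta/d}$ & $n^s/Q^{((d+1)s-2d)/(d-1)}$\\ \hline
\end{tabular}
\end{table}

The upper bound builds on two known ideas. One is to replace a surface by a hyperplane inside a small cell, in the spirit of the structures for random inputs in~\cite{AC22}. The other is to lift to the space of points with slopes, as in~\cite{ESZ,SZ}. Our main step shows that, after a change of coordinates, one of the two always succeeds. We use an ultrapower to keep track of scales, a device familiar from incidence problems such as~\cite{BaBr}.

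\section{Preliminaries}

\subsection{Models of Computation}
A pointer machine structure is a rooted directed graph of out-degree two, with at most one input point per node. A query explores the graph from the root and must reach a copy of every output point. Our lower bounds charge only for the nodes explored, as in~\cite{CR,AC21}. Our upper bounds also charge unit time for each arithmetic operation on reals.

In the semigroup model~\cite{Ch89}, one stores $S$ partial sums of weights, called generators, and answers a query by adding at most $Q$ of them. For a faithful semigroup, such as $(\mathbb N,+)$, the supports of these generators have union exactly the set of points in the range. We use only this property.

\subsection{Geometric Tools}
We use quantifier elimination freely, and write $Z(g)$ for the real zero set of $g$.

\begin{fact}[Guth~\cite{Gu}, Barone and Basu~\cite{BB}; see also~\cite{AAEZ}]\label{f:part}
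Given a multiset of $N$ semialgebraic sets in $\R^E$ of dimension at most $r$ and constant complexity, and given $D\ge1$, there is a nonzero polynomial $g$ of degree at most $D$ such that each component of $\R^E\setminus Z(g)$ meets $O(ND^{r-E})$ of the sets. For any $g$ of degree at most $D$, a $j$-dimensional set of constant complexity meets $O(D^j)$ such components.
\end{fact}

\begin{fact}[Chazelle~\cite{Ch93}]\label{f:cut}
For $N$ hyperplanes in $\R^E$ and $r\ge1$ there is a $(1/r)$-cutting, that is, a partition of $\R^E$ into $O(r^E)$ relatively open, possibly unbounded simplices, each crossed by at most $N/r$ of the hyperplanes.
\end{fact}

\begin{fact}[see~\cite{BPR}]\label{f:cad}
Any $N$ ranges of constant complexity in $\R^d$ have $O(N^d)$ membership patterns. Their common refinement can be split into $N^{O(1)}$ disjoint ranges of constant complexity.
\end{fact}

\begin{fact}[Matou\v sek and Pat\'akov\'a~\cite{MP}]\label{f:mp}
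For a constant $r$, any $N$ points in $\R^d$ can be partitioned into $O(1)$ exceptional points and $O(1)$ parts, grouped into $d$ families, as follows. Each part lies in a cell of constant complexity. For some constant $r_i\ge r$, the parts of family $i$ have size at most $N/r_i$, and a range of complexity $\beta$ crosses $O(r_i^{1-1/d})$ of their cells. The last implied constant is independent of $r$.
\end{fact}

\section{Semialgebraic Range Reporting}

\subsection{Covering Schemes}
Fix a rational $q$ with $q_0<q<1$, and assume that $n$ is large.

\begin{definition}
A \emph{scheme} on a point set $X$ consists of a multiset of nonempty subsets of $X$, called \emph{canonical sets}, and a list of \emph{pieces} for each query. A piece is a pair $(C,G)$ of a canonical set $C$ and a range $G$, its \emph{guard}. It \emph{covers} the points of $C\cap G$. The \emph{overlap} is the largest number of pieces of one query that cover one point. The \emph{loss} is the least $\Lambda$ such that
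\[
\sum_{C}|C|^{1+q}\le\Lambda|X|^{1+q}
\qquad\text{and, for every query,}\qquad
\sum_{\text{pieces }(C,G)}|C|^q\le\Lambda|X|^q .
\]
\end{definition}

Schemes compose: replace every canonical set by a scheme on it, and intersect the guards. The bounds on loss and on overlap then multiply. Taking the union of several schemes adds them.

At first, the queries are the polynomials $f$ on $\R^d$ of degree at most $\beta$. Write $\|f\|_X=\max_{p\in X}|f(p)|$. The next lemma is the heart of the paper.

\begin{lemma}\label{lem:step}
For every $\gamma>0$ there are $\eta>0$ and $M$ with the following property. For $n\ge M$, every set $X\subset\R^d$ of at most $n$ points has at most $M$ schemes, of overlap one and with guards of complexity at most $M$, that together cover every pair $(p,f)$ with $p\in X$ and $|f(p)|\le n^{-\gamma}\|f\|_X\neq0$. Each scheme is of one of two kinds.
\begin{itemize}
\item \emph{Shrinking:} the loss is at most $1$, and every canonical set has size at most $n^{-\eta}|X|$.
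\item \emph{Flattening:} for some $t\in[\eta,1]$, the loss is at most $n^{\gamma t}$, and for every canonical set $C$ there is a polynomial $g$ of degree at most $\beta$ with $\|g\|_C\le n^{-t}\|g\|_X\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof sketch]
The full proof is in Appendix~\ref{app}. Partition $X$ into about $R^d$ cells, of which $Z(f)$ meets about $R^{d-1}$. In a cell of diameter $\ell$, the surface is within about $\ell^2$ of a hyperplane. At a suitable scale, the cells of the finer partition with parameter $R^2$ are longer than $\ell^2$. If they are transversal to the surface, they stick out of the slab around the hyperplane, and we gain another factor of $R$. If they are tangent to it, then $p$ knows a tangent direction, and a partition in the space of points with slopes gives the same gain.
\end{proof}

We now iterate the lemma. This is the only place where integer coordinates are used.

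\begin{lemma}\label{lem:guarded}
Every grid set $X$ has a scheme for ranges of complexity $\beta$, with constant overlap, guards of constant complexity and loss $O(n^\eps)$, such that the following holds. Each canonical set $C$ lies in a range $R_C$ of constant complexity. The pieces of a query $R$ cover $R\cap X$, and each of them satisfies $R_C\subset R$.
\end{lemma}

\begin{proof}
It suffices to treat one polynomial $f$, covering all of $X$ by pieces such that $f$ has constant sign on each $R_C$. We can then compose $\beta$ such schemes, intersect the ranges $R_C$, and discard the pieces outside the query.

Let $v(p)$ be the vector of monomials of degree at most $\beta$, and let $L$ be the rank of $v(X)$. Choose $p_1,\dots,p_L\in X$ so that the $v(p_i)$ span a parallelepiped of maximum volume $V(X)$. By Cramer's rule there are polynomials $g_1,\dots,g_L$ of degree at most $\beta$ with $g_i(p_j)=\delta_{ij}$ and
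\begin{equation}\label{eq:lag}
\|g_i\|_X=1,\qquad f(p)=\sum_i f(p_i)g_i(p)\quad\text{whenever }v(p)\in\operatorname{span}v(X).
\end{equation}
Since the coordinates are integers, $1\le V(X)\le n^{A-1}$ for a constant $A=A(c,d,\beta)$. Put $W(X)=n^{AL}V(X)$. Then $1\le W(X)\le n^{O(1)}$, and $W$ does not increase when we pass to a subset.

A canonical set $C$ of a flattening scheme satisfies $W(C)\le n^{-t/2}W(X)$. This is clear if the rank drops. Otherwise $V(C)/V(X)=|\det(g_i(p'_j))|$ for some $p'_j\in C$. Choose $i$ with $|g(p_i)|\ge\|g\|_X/L$. Replacing $g_i$ by $g/g(p_i)$ preserves the determinant, which is therefore $O(n^{-t})$.

Next define a terminal scheme. Cut $[-1,1]^L$ into cubes of side at most $n^{-\gamma}/L$. For each cube, let $R_C$ be the set of $p\in\R^d$ such that $v(p)\in\operatorname{span}v(X)$ and $(g_i(p))_i$ lies in the cube, and let $C=R_C\cap X$. A query $f$ uses, with guard $\R^d$, those $C$ for which it has constant sign on $R_C$. The loss is $n^{O(\gamma)}$. By~\eqref{eq:lag}, this covers all pairs with $|f(p)|>n^{-\gamma}\|f\|_X$ or $\|f\|_X=0$.

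Take the terminal scheme together with the schemes of Lemma~\ref{lem:step}, and recurse on the canonical sets of the latter. Each step divides $|X|W(X)$ by at least $n^{\eta/2}$. Hence the depth, the overlap and the guard complexity are constant. A flattening step has $n^{\gamma t}W(C)^{2\gamma}\le W(X)^{2\gamma}$, so by induction the total loss is $O(n^{O(\gamma)}W(X)^{2\gamma})$. This is $O(n^\eps)$ for small $\gamma$.
\end{proof}

A query cannot afford to list $C$ when only $C\cap G$ is wanted, so we remove the guards.

\begin{lemma}\label{lem:exact}
Every grid set $X$ has a scheme for ranges of complexity $\beta$, with all guards equal to $\R^d$, constant overlap and loss $O(n^\eps)$, in which the canonical sets used by a query $R$ have union $R\cap X$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. We show by induction on $i$ that, for all $\beta$ and all $\eps'>0$, loss $O(n^{3d\delta+\eps'})$ is attainable when $|X|\le n^{i\delta}$. The case $i=0$ is trivial, and $i=\lceil1/\delta\rceil$ gives the lemma.

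Apply Lemma~\ref{lem:guarded} with an exponent smaller than $\min(\delta,\eps'/2)$. Call a canonical set \emph{small} if $|C|\le n^{-\delta}|X|$. On each small set, build the scheme given by induction for the complexity of the guards. Replace each piece $(C,G)$ with $C$ small by the sets which that scheme uses for the query $G$. They lie in $C\subset R$, and the loss is $O(n^{3d\delta+\eps'})$.

By the bound on $\sum|C|^{1+q}$, only $O(n^{3\delta})$ canonical sets are not small. Their ranges $R_C$ split $X$ into $O(n^{3d\delta})$ classes by Fact~\ref{f:cad}. Add these classes as canonical sets, and let a query use all classes that it contains. This covers every point that was covered by a piece with $C$ not small. It adds one to the overlap and $O(n^{3d\delta})$ to the loss.
\end{proof}

\subsection{The Data Structure}

\begin{lemma}\label{lem:base}
A grid set $X$ can be stored in space $O(n^\eps|X|^{1+q_0})$ so that a range of complexity $\beta$ is reported in time $O(n^\eps|X|^{q_0}+k)$.
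\end{lemma}

\begin{proof}
We build a tree with root $(X,1)$. A node $(Y,i)$ is responsible for the sign of the $i$th query polynomial on $Y$. A node $(Y,\beta+1)$ just stores $Y$ in a list.

For $i\le\beta$, take a $(1/r)$-cutting, with $r=n^\delta$, of the hyperplanes $\{f:f(p)=0\}$, $p\in Y$. Each simplex $\sigma$ splits $Y$ into four sets: the points at which all $f\in\sigma$ are positive, negative or zero, and the at most $|Y|/r$ remaining points. Each set is cut out of $Y$ by a range of constant complexity. Apply Lemma~\ref{lem:exact} to $Y$ once, with loss $O(n^{\eps'})$, and store with every $\sigma$ the four resulting lists of canonical sets. Every canonical set $C$ gets a child $(C,i+1)$, and also a child $(C,i)$ if $|C|\le|Y|/r$.

A query finds its simplex by scanning. It goes to $(C,i+1)$ for the sets in the first three lists, remembering the sign, and to $(C,i)$ for those in the fourth. At a leaf, it outputs the list if the signs satisfy the query formula.

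The depth is $O(1/\delta)$. Thus each output point is met $O(1)$ times, and repetitions are removed by marking. Moreover, $\sum|Y|^{1+q}\le n^{O(\eps'/\delta)}|X|^{1+q}$ over all nodes, and $\sum|Y|^q\le n^{O(\eps'/\delta)}|X|^q$ over the visited nodes. A node takes $n^{O(\delta+\eps')}|Y|$ space and, apart from output, $n^{O(\delta+\eps')}|Y|^q$ time. Take $\eps'=\delta^2$, with $\delta$ and $q-q_0$ small.
\end{proof}

\begin{theorem}\label{thm:upper}
On a grid set, ranges of complexity $\beta$ can be reported in time $O(Q+k)$ with the following space.
\begin{enumerate}
\item[(a)] $O(n^{d+\eps}/Q^d)$, if $n^{q_0}\le Q\le n^{1-1/d}$.
\item[(b)] $O(n^{s+\eps}/Q^{((d+1)s-2d)/(d-1)})$, if $n^\eps\le Q\le n^{q_0}$ and the query polynomials come from a fixed affine space of dimension $s\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply Fact~\ref{f:mp} recursively, with $r$ a large constant, until the parts have at most $n_0$ points. Use Lemma~\ref{lem:base} on these parts. A query visits $O((n/n_0)^{1-1/d+\eps})$ nodes, and lists the subtrees inside the range. Ignoring factors $n^{O(\eps)}$, we get $S=n\,n_0^{q_0}$ and $Q=(n/n_0)^{1-1/d}n_0^{q_0}$, so $SQ^d=n^d$.

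For (b), use the usual multi-level tree of constant-size cuttings in $\R^s$, with one level per polynomial. Stop at sets of at most $n_0$ points, and use Lemma~\ref{lem:base} on them. There are $O((n/n_0)^{s+\eps})$ such sets, and a query reaches $O(\log^\beta n)$ disjoint ones. Ignoring the same factors, $S=(n/n_0)^sn_0^{1+q_0}$ and $Q=n_0^{q_0}$.

The two curves meet at $Q=n^{q_0}$, and (b) applies to all ranges if $s$ is a large enough constant. We may therefore aim at query time $Q/n^{O(\eps)}$, which moves the extra factor to the space bound. Finally, rescale $\eps$.
\end{proof}

\section{Polynomial Slab and Annulus Reporting}

We now prove the matching lower bounds. As in Chazelle and Rosenberg~\cite{CR}, we count tuples of points that are stored close together. Both families consist of ranges
\[
R_a=\{p:0\le y(p)-\langle a,v(p)\rangle\le w\},\qquad a\in\R^s .
\]
For slabs, $y(p)=p_d$, the vector $v(p)$ lists the $s=\binom{\Delta+d-1}{d-1}$ monomials of degree at most $\Delta$ in the other coordinates, and we put $\theta=s\Delta/d$. For annuli, $y(p)=|p|^2$, $v(p)=(1,p)$, $s=d+1$, and $\theta=(d+1)/(d-1)$.

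We restrict $a$ to a small fixed box $\mathcal A$. It is chosen so that, for small $w$, the part of the slab above $[0,1]^{d-1}$, or the whole annulus, lies in $U=[0,1]^d$, and the annulus has radius $\Theta(1)$. Then $R_a\cap U$ has volume $\Theta(w)$. The next estimate is an instance of the relation between measure and determinants studied in~\cite{Gr}; we prove the form we need.

\begin{lemma}\label{lem:det}
If $|\det(v(p_1),\dots,v(p_s))|\le\delta\le1$, then the set of $p\in R_a\cap U$ with $v(p)\in\sum_i[-1,1]\,v(p_i)$ has volume $O(w\,\delta^{1/\theta}\log^d(2/\delta))$.
\end{lemma}

\begin{proof}
For annuli, these points lie in a convex polytope $K$ of volume $O(\delta)$. The affine isoperimetric inequality~\cite[\S10.5]{Sch} says that a convex body of volume $V$ has affine surface area $O(V^{(d-1)/(d+1)})$. Apply it to the intersection of $K$ with a ball of radius $\Theta(1)$. It shows that the bounding sphere meets $K$ in area $O(\delta^{1/\theta})$. Now integrate over the radii.

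For slabs, put $m=d-1$. Any $s$ of the points have determinant at most $s!\,\delta$ in absolute value. So it suffices to show that a set $\Omega\subset[0,1]^m$ of measure $\omega$ contains $s$ points whose determinant is at least a constant times $(\omega/\log^m(2/\omega))^\theta$. Note that $\theta=\sum_{|\alpha|\le\Delta}\alpha_i$ for each coordinate $i$.

We use induction on $m$, for all degrees; for $m=1$ this is the Vandermonde determinant. By dyadic pigeonholing, there are $\lambda\ge\omega/2$ and a set of values of $x_1$, of measure $\ell$, whose slices of $\Omega$ have measure at least $\lambda$, where $\ell\lambda$ is at least a constant times $\omega/\log(2/\omega)$. Choose such values $t_0,\dots,t_\Delta$ at mutual distances at least $\ell/(2\Delta+2)$. In the slice $t_i$, choose points by induction for degree $\Delta-i$.

Change to the basis $\prod_{j<i}(x_1-t_j)\cdot x_2^{\alpha_2}\cdots x_m^{\alpha_m}$ with $i+\alpha_2+\dots+\alpha_m\le\Delta$. This change has determinant one and makes the matrix block triangular. The factors $t_i-t_j$ contribute at least a constant times $\ell^\theta$. The determinants of the slices contribute at least a constant times $(\lambda/\log^{m-1}(2/\lambda))^\theta$.
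\end{proof}

\begin{theorem}\label{thm:lower}
A pointer machine structure with query time $O(Q+k)$ needs space $\Omega(n^{s-\eps}/Q^{s-1+s\Delta/d})$ for slabs of degree $\Delta\ge1$, where $s=\binom{\Delta+d-1}{d-1}$. It needs space $\Omega(n^{d+1-\eps}/Q^{(d^2+1)/(d-1)})$ for annuli. Both bounds hold for grid sets with coordinates at most $n^3$.
\end{theorem}

\begin{proof}
We show $S=\Omega(n^{s-\eps}/Q^{s-1+\theta})$. We may assume $n^\eps\le Q\le n^{1-1/d}$: a smaller $Q$ can be increased, and for a larger $Q$ the bound is below $n$. Put $w=Q/n$ and $\delta=Q^{-\theta}n^{-\eps}$. Call an $s$-tuple \emph{fat} if its determinant is at least $\delta$ in absolute value.

Choose $n$ independent uniform points in $U$. Call $a\in\mathcal A$ \emph{good} if
\begin{enumerate}
\item[(i)] $R_a$ contains $\Theta(Q)$ points;
\item[(ii)] rounding coordinates to multiples of $n^{-3}$ keeps the points distinct and moves none into or out of $R_a$;
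\item[(iii)] any $c_1$ points in $R_a$ include a fat tuple, where $c_1$ is a large constant.
\end{enumerate}
For fixed $a$, (i) and (ii) hold with probability $1-o(1)$. If $c_1$ points violate (iii), take $s$ of them with the largest determinant. By Cramer's rule, the others lie in the set of Lemma~\ref{lem:det}. So the expected number of violations is $O(Q^s(Q\delta^{1/\theta}\log^dn)^{c_1-s})=o(1)$. Fix a point set for which at least half of $\mathcal A$ is good. The input is its rounded copy, scaled to integers; determinants still refer to the original points.

A good query explores a binary tree with $O(Q)$ nodes. Assign each output point to one of these nodes, and cut the tree into $O(Q/t)$ subtrees of $O(t)$ nodes. If $t$ is a large constant, the subtrees with fewer than $c_1$ assigned points hold at most half of the output. So there are $\Omega(Q)$ pairs consisting of a node and a fat tuple in $R_a$ stored within $O(t)$ pointer steps from it.

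The whole structure has only $O(S)$ pairs of a node and a tuple stored that close to it. A fat tuple lies in $R_a$ for a set of $a$ of measure at most $w^s/\delta$. Integrating over the good $a$ gives $S=\Omega(Q\delta/w^s)$, as claimed.
\end{proof}

On a finite point set, a slab of degree one can be replaced by an annulus of large radius. So the bound $n^{d-\eps}/Q^d$ for $\Delta=1$ also applies to annuli. Theorems~\ref{thm:upper} and~\ref{thm:lower} now give the following.

\begin{corollary}
Let $Q=n^\alpha$ with $0<\alpha\le1-1/d$. Up to $n^\eps$ factors, the optimal pointer machine space on grid sets (with $c\ge3$) is as follows. If $\alpha\ge q_0$, it is $(n/Q)^d$ for annuli and for slabs of every degree. If $\alpha<q_0$, it is $n^{d+1}/Q^{(d^2+1)/(d-1)}$ for annuli and $n^{d(d+1)/2}/Q^{d(d+3)/2}$ for slabs of degree two. Both exceed $(n/Q)^d$ by a polynomial factor.
\end{corollary}

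\section{2D Disk Counting}

A slab is defined by two inequalities. For counting, one inequality already forces the same exponent of $n$. We use Elekes's grid~\cite{El}.

\begin{theorem}\label{thm:count}
In the semigroup model with a faithful semigroup, planar queries $y\le f(x)$ with $\deg f\le\Delta$ need space $\Omega\big(n^{\Delta+1}/(Q\log^*n)^{(\Delta+1)(\Delta+2)/2}\big)$. Disk queries need space $\Omega(n^3/(Q\log^*n)^6)$.
\end{theorem}

\begin{proof}
Let $h=c_2Q\log^*n$ for a large integer constant $c_2$. We may assume $h\le n/4$. Let $H=\lfloor n/h\rfloor-1$, and take the points $\{1,\dots,h\}\times\{0,\dots,H\}$. Let $F$ consist of the polynomials $\sum_{i\le\Delta}a_ix^i$ with integer coefficients $0\le a_i\le H/((\Delta+1)h^i)$. Then $|F|=\Omega(n^{\Delta+1}/h^{(\Delta+1)(\Delta+2)/2})$, and every graph contains $h$ input points.

A generator used by $f$ is \emph{rich} for $f$ if it contains at least $h/(2Q)$ points of the graph of $f$. The rich generators contain at least $h/2$ of these points in total.

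Fix a generator that is rich for $N$ polynomials. For $x=1,\dots,h$ in turn, list those of them for which $(x,f(x))$ is in the generator. The resulting sequence has length $T\ge Nh/(2Q)$. If $f$ is listed at $x$, then $f(x)\le g(x)$ for each of the $N$ polynomials $g$. Since $f-g$ has at most $\Delta$ roots, two symbols alternate only $O(\Delta)$ times. After deleting at most $h$ immediate repetitions, we have a Davenport--Schinzel sequence of constant order. Its length is $O(N\log^*N)$~\cite{Sz}. Hence $T\le h+T/2$ for large $c_2$, so $T\le2h$. Summing over the generators gives $S\ge|F|/4$.

For disks, take $\Delta=2$ and map $(x,y)$ to $(X,Y)=(n^5x,\,y-nx^2)$. The condition $y\le f(x)$ says that the integer $Y+(n-a_2)X^2/n^{10}-a_1X/n^5-a_0$ is at most $1/2$. Adding $(n-a_2)Y^2/n^{10}$, which lies in $[0,1/2]$ on the input, changes no answer and turns the range into a disk.
\end{proof}

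Thus disk counting with polylogarithmic query time needs $n^3/\log^{O(1)}n$ space in this model.

\section{Conclusion and Open Problems}

On grid inputs, the simplex trade-off extends to all semialgebraic ranges exactly when $Q\ge n^{(d-1)/(d+1)}$. For annuli and quadratic slabs, the whole curve is determined in every dimension.

The full statement one would like is that, for arbitrary real inputs and slabs of every degree $\Delta$, the optimal space is the largest of the bounds in Theorem~\ref{thm:lower} over the degrees up to $\Delta$. We fall short of it in two ways. First, Lemma~\ref{lem:step} holds for real inputs, but we bound the total cost of its flattening steps only on a grid. Second, the tangent case of that lemma gains one extra factor, whereas approximations of higher order would need more.

It would also be useful to obtain efficient preprocessing, and to reduce the overlap in Lemma~\ref{lem:exact} to one, which would extend the upper bounds to counting.

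\appendix
\section{Proof of Lemma~\ref{lem:step}}\label{app}

We use two facts about fields of characteristic zero inside a common field.

\begin{fact}[{\cite[VIII.4]{La}}]\label{f:free}
Let $K\subset K',K''$, with $K$ algebraically closed in $K'$. If $K'$ and $K''$ are algebraically independent over $K$, then they are linearly disjoint over $K$.
\end{fact}

\begin{fact}[{\cite[II.1]{Ko}}]\label{f:kol}
If a derivation $\partial$ of a field maps a subfield $K$ into itself, then $K$ and $\ker\partial$ are linearly disjoint over $K\cap\ker\partial$.
\end{fact}

\subsection{Reduction to One Pair}

We may take $\gamma$ rational. Suppose that the lemma fails, and for each $i$ choose a counterexample $(n_i,X_i)$ for $M=i$ and $\eta=1/i$. Let $n$ and $X$ be their classes in a nonprincipal ultrapower of $(V_{\omega+\omega},\in,\prec)$. Here $V_{\omega+\omega}$ is a part of the set-theoretic universe containing all the objects we use, and $\prec$ is a well-ordering. By \L o\'s's theorem~\cite{CK}, the facts of Section~2 hold in the ultrapower, and $n$ exceeds every ordinary integer.

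From now on, real numbers are those of the ultrapower, and a \emph{constant} is an ordinary rational. An object is \emph{definable} if a first-order formula with parameters $n,X$ singles it out. We make choices by taking the $\prec$-first candidate, so that they preserve definability.

Call a pair $(p,f)$ \emph{near} if $p\in X$ and $|f(p)|\le n^{-\gamma}\|f\|_X\ne0$. Call a definable scheme \emph{admissible} if it has overlap one, has guards of constant complexity, and is shrinking or flattening for some constant $\eta>0$. We will prove:
\begin{center}\emph{Every near pair is covered by an admissible scheme.}\end{center}
There are countably many admissible schemes, and the ultrapower is $\aleph_1$-saturated~\cite{CK}. So finitely many of them then cover all near pairs. By \L o\'s's theorem, this contradicts the choice of the $X_i$.

Fix a near pair $(p,f)$. We write $p',f'$ for other points and queries.

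\subsection{Public Objects}

A \emph{signal} is a definable rule that gives each query a list of pairwise disjoint, labelled guards of constant complexity. Its \emph{size} is the larger of the maximum list length and the total number of distinct labels. An object $z$ is \emph{public} if, for every constant $\eps>0$, there is a signal of size at most $n^\eps$ in which $p$ lies in a guard of $f$ labelled $z$.

Anything definable from finitely many public objects is public: intersect the guards and relabel. Also, \emph{a public object may be used as a parameter in building a signal or a scheme}, at the price of a factor $n^\eps$ in the size or loss. To see this, perform the construction for every label, discard the labels for which the required bounds fail, and intersect the guards with those of the signal. Overlap one is preserved.

Let $\cO$ be the ring of numbers $x$ with $|x|\le n^\eps$ for every constant $\eps>0$. Its maximal ideal consists of the $x$ with $|x|\le n^{-\eps}$ for some constant $\eps>0$. Let $\mathbf K$ be the residue field, and write $\bar x$ for the residue of $x$. We use four real closed fields:
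\begin{itemize}
\item $F_0$, the public numbers;
\item $F_p$ and $F_f$, the numbers algebraic over $F_0$ together with the coordinates of $p$, respectively the coefficients of $f$;
\item $F_p^+\supset F_p$, the numbers definable from $p$ and public objects.
\end{itemize}
Let $K_0,K_p,K_f,K_p^+\subset\mathbf K$ be their residue fields. Since $\cO$ is convex, these fields and $\mathbf K$ are real closed. In particular, each is algebraically closed in $\mathbf K$. The transcendence degree of $K_p$ over $K_0$ is at most that of $F_p$ over $F_0$, hence at most $d$.

An element of $F_p$ is the value at $p$ of a semialgebraic function of constant complexity with public coefficients. We fix such a function, and thereby give the element a value at every $p'$. We do the same for $F_f$. For $F_p^+$ we use the defining formula, which need not be semialgebraic.

\subsection{Partition Trees}

Suppose that each $p'\in X$ has a set $B(p')\subset\R^E$ of dimension at most $r$ and constant complexity. We build a tree whose root has list $X$ and cube $[-1,1]^E$.

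At a node $v$, take the polynomial of Fact~\ref{f:part}, of constant degree at most $D$, for the sets in its list. Multiply it by the $E$ linear forms that bisect the cube of $v$, and call the product $P_v$. The children correspond to the components of $\R^E\setminus Z(P_v)$. A child inherits the members of the list whose sets meet its component, and the subcube on its side of the bisectors.

The \emph{cell} of a node is the intersection of the components on its path. A set \emph{visits} the node if it meets each of these components. For a constant $a\in[0,1]$, \emph{level} $a$ means depth $\lceil a\log_Dn\rceil$. Given a constant $\kappa>0$ and a bound on the complexity of the visiting sets, a large $D$ ensures the following for $0\le a<b\le1$.
\begin{enumerate}
\item[(T1)] Level $a$ has at most $n^{(E+\kappa)a}$ nodes, with lists of size at most $n^{-(E-r-\kappa)a}|X|$.
\item[(T2)] A set of dimension $j$ visits at most $n^{(j+\kappa)(b-a)}$ level-$b$ descendants of a level-$a$ node.
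\item[(T3)] The part of a level-$a$ cell inside $[-1,1]^E$ has diameter $O(n^{-a/\log_2D})$.
\end{enumerate}

\begin{lemma}\label{lem:ball}
Let $\phi\in\cO^E$ be the value at $(p,f)$ of a semialgebraic function of constant complexity with public coefficients. Suppose that the coordinates of $\bar\phi$ are algebraically independent over $K_0$. Then, for every public tree and every constant $\rho>0$, the ball of radius $n^{-\rho}$ about $\phi$ lies in a cell at some constant level $a>0$.
\end{lemma}

\begin{proof}
Follow the cells that contain the ball down from the root. If the conclusion fails, this search stops before every positive constant level, at a node $v$ for which $Z(P_v)$ meets the ball.

For any query and any node, the points whose search stops at that node form an intersection of $O(\log n)$ ranges of constant complexity. By Fact~\ref{f:cad}, it splits into $\log^{O(1)}n$ guards. Label these guards by the node. Using the nodes above level $a$ gives a signal of size $n^{O(a)}$. As $a$ is arbitrary, $v$ is public.

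Scale $P_v$ so that its largest coefficient has absolute value one. Then $\bar P_v$ is a nonzero polynomial over $K_0$ that vanishes at $\bar\phi$, a contradiction.
\end{proof}

\subsection{A Smallest Algebraic Relation}

Take $p_i$ and $g_i$ as in~\eqref{eq:lag}, whose construction does not need integer coordinates. Put $u_i=g_i(p)\in F_p\cap[-1,1]$.

Suppose first that the $\bar u_i$ are linearly dependent over $K_0$. Then some $g=\sum c_ig_i$, with public coefficients and $\max|c_i|=1$, satisfies $|g(p)|\le n^{-t}$ for a constant $t\in(0,1]$. Also $\|g\|_X\ge1$. Let every query use the single canonical set $\{p'\in X:|g(p')|\le n^{-t}\}$. After paying $n^{\gamma t}$ for the public parameters, this is an admissible flattening scheme that covers $(p,f)$.

So assume that the $\bar u_i$ are linearly independent over $K_0$. They are linearly dependent over $K_f$: divide the identity in~\eqref{eq:lag} by $\max_i|f(p_i)|$ and use that the pair is near. By Fact~\ref{f:free}, some tuple in $K_p$ is algebraically independent over $K_0$ but dependent over $K_f$.

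Choose such a tuple $\bar x$ of \emph{minimum length} $m+1$. Then $0\le m\le d-1$. Lift it to $x\in F_p^{m+1}$. By replacing coordinates with their reciprocals, we may assume that $x(p')\in[-1,1]^{m+1}$ for all $p'$.

By minimality, $\bar x$ has transcendence degree $m$ over $K_f$. Its ideal over $K_f$ is therefore generated by one irreducible polynomial $\bar h$, and $\nabla\bar h(\bar x)\ne0$. Order the variables so that the last one, called $y$, has $\partial_y\bar h(\bar x)\ne0$. Lift $\bar h$ to a polynomial $h$ over $F_f\cap\cO$. There is a constant $\rho>0$ such that $|h(x)|\le n^{-2\rho}$. By the intermediate value theorem, $Z(h)$ passes within $n^{-\rho}$ of $x$.

Let $K_1\subset K_p$ be the algebraic closure of $K_0(\bar x)$ in $\mathbf K$. Minimality has the following consequence.

\begin{lemma}\label{lem:nofield}
No nonzero $w\in K_1^{m+1}$ satisfies $\nabla\bar h(\bar x)\cdot w=0$.
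\end{lemma}

\begin{proof}
Suppose that $w$ does. Since $\bar h$ generates the ideal of $\bar x$, there is a derivation $\partial$ of the algebraic closure of $K_f(\bar x)$ in $\mathbf K$ with $\partial K_f=0$ and $\partial\bar x=w$. It maps $K_0(\bar x)$ into $K_1$, and hence maps $K_1$ into itself.

The field $K_2=K_1\cap\ker\partial$ is a proper subfield of $K_1$ that is algebraically closed in $K_1$. So it has transcendence degree at most $m$ over $K_0$. By minimality, a transcendence basis of $K_2$ over $K_0$ stays independent over $K_f$. By Fact~\ref{f:kol}, a transcendence basis of $K_1$ over $K_2$ stays independent over $K_2K_f\subset\ker\partial$. Together they give $m+1$ elements of $K_1$ that are independent over $K_f$. This contradicts $\bar h(\bar x)=0$.
\end{proof}

Fix a small constant $\kappa>0$. We will build, from public parameters, a scheme of overlap one that covers $(p,f)$ and has, for some constant $a>0$,
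\begin{equation}\label{eq:goal}
\begin{gathered}
\text{at most } n^{(2m+2+O(\kappa))a}\text{ canonical sets, each of size at most } n^{-(m+2-O(\kappa))a}|X|,\\
\text{and at most } n^{(m+O(\kappa))a}\text{ pieces per query.}
\end{gathered}
\end{equation}
The implied constants depend only on $d$. The loss is then at most $n^{(m-(m+2)q+O(\kappa))a}$. Since $q>q_0\ge m/(m+2)$, the exponent is negative for small $\kappa$. So we can pay for the public parameters and obtain an admissible shrinking scheme.

\subsection{Choosing a Scale}

Build the tree for the points $B(p')=\{x(p')\}$ in $\R^{m+1}$, with (T2) valid for pairs of hyperplanes and for hypersurfaces of degree at most $\deg h$. By Lemma~\ref{lem:ball}, for small $a$ the point $p$ belongs to a level-$a$ list, and $Z(h)$ visits its node.

Measure the diameter of a list by its points $x(p')$. Write the diameter of the level-$a$ list of $p$ as $n^{-\ell(a)+o(1)}$, where $\ell(a)$ is an ordinary real or $\infty$. The function $\ell$ is nondecreasing, and $\ell(a)\ge a/\log_2D$ by (T3).

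Moreover, $\ell(a)\to0$ as $a\to0$. Otherwise, for some constant $\lambda>0$, the first node on the path of $p$ whose list has diameter at most $n^{-\lambda}$ comes before every positive constant level. It is public, by the argument of Lemma~\ref{lem:ball}. The first member of its list then gives a public point with residue $\bar x$. This is impossible, since $\bar x$ is independent over $K_0$.

There are arbitrarily small $a$ with $\ell((2-\kappa)a)<2\ell(a)$. If not, then $\ell((2-\kappa)^{-i}a)\le2^{-i}\ell(a)$ for some small $a$ and all $i$, which contradicts the linear lower bound. Fix such an $a$, put $b=(2-\kappa)a$, and choose a constant $\tau$ with
\[
\ell(b)<\tau<2\ell(a)<\rho .
\]
For $p'$ in a level-$b$ list, let $x^+(p')$ be the point of that list farthest from $x(p')$. Write $x^+=x^+(p)$ and $e=(x^+-x)/|x^+-x|$. Then $|x^+-x|=n^{-\ell(b)+o(1)}$, and $\bar e$ is a nonzero vector over $K_p^+$. There are two cases.

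\subsection{The Transversal Case: $\nabla\bar h(\bar x)\cdot\bar e\ne0$}

Let $v$ be any level-$a$ node, and let $\psi$ be an affine function on $\R^{m+1}$ whose $y$-coefficient is one. Among the members of the level-$b$ lists below $v$, define
\[
U_v(\psi)=\{p':\ |\psi(x(p'))|\le n^{-\tau}<|\psi(x^+(p'))|\}.
\]
Components are connected, so the two hyperplanes $|\psi|=n^{-\tau}$ visit the level-$b$ node of every member of $U_v(\psi)$. By (T1) and (T2),
\[
|U_v(\psi)|\le n^{(m+\kappa)(b-a)-(m+1-\kappa)b}|X|\le n^{-(m+2-O(\kappa))a}|X| .
\]

The functions $\psi$ form a space of dimension $m+1$. Whether $p'\in U_v(\psi)$ depends only on the position of $\psi$ relative to four hyperplanes. Take an $n^{-a}$-cutting of all these hyperplanes. For each simplex $\sigma$, make $\bigcup_{\psi\in\sigma}U_v(\psi)$ a canonical set. It consists of one set $U_v(\psi)$ and at most a $4n^{-a}$ fraction of the list of $v$. There are $O(n^{(m+1)a})$ simplices per node. By (T1), the number and sizes of the canonical sets satisfy~\eqref{eq:goal}.

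A query $f'$ has its own polynomial $h'$. If $h'\ne0$, consider each level-$a$ node $v$ visited by $Z(h')$. Let $x_0$ be the first point of its list, and put
\[
\psi(z)=\frac{h'(x_0)+\nabla h'(x_0)\cdot(z-x_0)}{\partial_yh'(x_0)} .
\]
Skip $v$ if this is undefined. Otherwise use the canonical set of the simplex containing $\psi$, with guard $\R^d$. The lists at one level are disjoint, so the overlap is one. By (T2), the number of pieces satisfies~\eqref{eq:goal}.

It remains to check that $(p,f)$ is covered. At the node of $p$ we have $|x-x_0|\le n^{-\ell(a)+o(1)}$, so $\nabla h(x_0)$ and $\nabla h(x)$ have the same residue. Taylor's formula gives
\[
|\psi(x)|\le n^{o(1)}\big(n^{-2\rho}+n^{-2\ell(a)}\big)\le n^{-\tau}.
\]
Transversality gives $|\psi(x^+)-\psi(x)|=n^{-\ell(b)+o(1)}>2n^{-\tau}$. Hence $p\in U_v(\psi)$.

\subsection{The Tangent Case: $\nabla\bar h(\bar x)\cdot\bar e=0$}

Put $\xi_i=\partial_ih(x)/\partial_yh(x)\in\cO$ for $1\le i\le m$. The elements $1,\bar\xi_1,\dots,\bar\xi_m$ are linearly dependent over $K_p^+$, with the coordinates of $\bar e$ as coefficients. By Lemma~\ref{lem:nofield}, they are linearly independent over $K_1$.

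Let $\zeta$ be a subtuple of $\xi$, of length $r\le m$, whose residue is a transcendence basis of $K_1(\bar\xi)$ over $K_1$. By Fact~\ref{f:free}, $\bar\zeta$ is algebraically dependent over $K_p^+$; in particular $r\ge1$. Take a nonzero polynomial $\bar g$ over $K_p^+$ of least degree with $\bar g(\bar\zeta)=0$. Then $\nabla\bar g(\bar\zeta)\ne0$. Lift it to a polynomial $g$ over $F_p^+\cap\cO$.

Consider the point $\phi=(x,\zeta)$ in dimension $E=m+1+r\le2m+1$. It is a semialgebraic function of $(p,f)$ with public coefficients, and $\bar\phi$ is algebraically independent over $K_0$. We attach a subset of $\R^E$ to every point and to every query.
\begin{itemize}
\item A point $p'$ has its own polynomial $g'$. Put $B(p')=\{x(p')\}\times Z(g')$ if $g'$ is a nonzero polynomial of degree at most $\deg g$, and $B(p')=\emptyset$ otherwise. This set has dimension at most $r-1$.
\item A query $f'$ has its own polynomial $h'$. Let $A(f')$ consist of the points $(z,\zeta'(z))$ with $h'(z)=0$ and $\partial_yh'(z)\ne0$, where $\zeta'(z)$ lists the corresponding ratios $\partial_ih'(z)/\partial_yh'(z)$. This set has dimension at most $m$.
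\end{itemize}
All these sets have constant complexity. By the intermediate value theorem, applied to $g$ and to $h$, both $B(p)$ and $A(f)$ pass within $n^{-\rho'}$ of $\phi$ for some constant $\rho'>0$.

Build a new tree for the sets $B(p')$, with (T2) valid for the sets $A(f')$. By Lemma~\ref{lem:ball}, the ball of radius $n^{-\rho'}$ about $\phi$ lies in the cell of a node $v$ at a positive constant level, which we again call $a$.

The canonical sets are the level-$a$ lists. Since $E-(r-1)=m+2$, their number and sizes satisfy~\eqref{eq:goal} by (T1). A query $f'$ uses the list of each level-$a$ node visited by $A(f')$. The guard is the condition that $\phi(p',f')$ lies in the cell of that node. This is an intersection of $O(\log n)$ ranges, which we split into $\log^{O(1)}n$ disjoint guards of constant complexity.

The cells at one level are disjoint, so the overlap is one. By (T2), the number of pieces satisfies~\eqref{eq:goal}. Finally, $p$ is in the list of $v$, the set $A(f)$ visits $v$, and $\phi$ lies in the cell of $v$. So $(p,f)$ is covered. This completes the proof of Lemma~\ref{lem:step}. \qed

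\end{document}
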